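\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\mbs}{\mathbb{S}}
\newcommand{\mbr}{\mathbb{R}}
\newcommand{\mbc}{\mathbb{C}}
\newcommand{\mbd}{\mathbb{D}}
\newcommand{\mcq}{\mathcal{Q}}
\newcommand{\step}[1]{\par\bigskip{\it #1}\par\nopagebreak\medskip}

\begin{document}

\title[Sobolev extensions for a curve of positive area]
{An elementary construction of Sobolev extensions for a Jordan curve of positive area}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Koskela and Xu found a Jordan curve of positive area all of whose parametrizations extend
to homeomorphisms of the sphere of class $W^{1,p}$ for every $p<2$. We give a short,
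self-contained proof of their theorem. The curve comes from iterating a rearrangement of
four squares, and the extension from an explicit average of Beurling--Ahlfors type.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mbs$ be the unit circle in the Riemann sphere $\mbs^2$. A parametrization of a Jordan
curve $\Gamma\subset\mbs^2$ is a homeomorphism $\varphi:\mbs\to\Gamma$. The
Jordan--Sch\"onflies theorem extends $\varphi$ to a homeomorphism of $\mbs^2$, but gives no
control of derivatives.

\begin{problem}
How large can $\Gamma$ be if each of its parametrizations extends to a Sobolev homeomorphism
of $\mbs^2$?
\end{problem}

Already for $\Gamma=\mbs$, the exponents available for all parametrizations are exactly
$1\le p<2$, see \cite{Ve}. These exponents remain available for quasicircles \cite{KKO},
whose dimension can be arbitrarily close to two \cite{GV}. Recently, Koskela and Xu reached
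positive area.

\begin{theorem}[{\cite[Theorem 1.1]{KX}}]\label{main}
There is a Jordan curve $\Gamma\subset\mbs^2$ of positive area with the following property.
Any homeomorphism $\varphi:\mbs\to\Gamma$ is the restriction of a self-homeomorphism of
$\mbs^2$ that lies in $W^{1,p}(\mbs^2,\mbs^2)$ for all $1\le p<2$.
\end{theorem}

In \cite{KX}, a curve of Osgood type is constructed and the quasihyperbolic metric is
estimated on both of its sides. The Riemann map and Koebe's distortion theorems turn these
estimates into length bounds for hyperbolic geodesics. A crosscut criterion of Koski and
Onninen \cite{KO} then produces the extension.

Our purpose is to prove Theorem \ref{main}, with a different curve, without any of these
tools. Beyond calculus and measure theory, we need only invariance of domain and the
description of Sobolev functions by absolute continuity on lines. The other results of
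\cite{KX}, on hyperbolic growth conditions and on the failure of self-improvement, are
neither used nor reproved.

We unroll $\mbs$ to the real line by $z=x+iy\mapsto e^{iz}$ and obtain the extension as a
composition $F\circ H$. The homeomorphism $F$ is fixed. It sends $\mbr$ to a curve of
positive area, and $|DF|\le C_\beta(1+|y|^{-\beta})$ for every $\beta>1/2$. The homeomorphism
$H$ takes care of the parametrization, and is given by the next result.

\begin{theorem}\label{ext}
Let $\psi:\mbr\to\mbr$ be an increasing homeomorphism with $\psi(x+2\pi)=\psi(x)+2\pi$. Then
$\psi$ extends to a homeomorphism $H=u+iv$ of $\mbc$, of class $C^1$ off $\mbr$, such that
$H(z)-z$ is bounded and $2\pi$-periodic, and $|v-y|\le\pi$. For $y\ne0$, the ratio $m=v/y$ is
positive and satisfies
\begin{equation}\label{eq:H}
|DH|\le 8m \qquad\text{and}\qquad \int_0^{2\pi}m(x+iy)\,dx=2\pi .
\end{equation}
\end{theorem}

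Near $\mbr$, the chain rule then bounds $|D(F\circ H)|$ by a multiple of
$|y|^{-\beta}m^{1-\beta}$. This function is locally $p$-integrable when $1/2<\beta<1/p$.

The method closest to ours is that of Koskela, Koski and Onninen \cite{KKO}, from whom we take
the factorization $F\circ H$. They treat quasidisks, where one can have $\beta<1/2$. For
$1\le p<2$ and $p\beta<1$, they extend any circle homeomorphism to the unit disk $\mbd$ so that
$\int_{\mbd}|DH|^p(1-|H|)^{-p\beta}<\infty$, using piecewise affine maps on a dyadic
triangulation. Theorem \ref{ext} replaces that construction by a formula and a pointwise
bound. The formula is the one of Beurling and Ahlfors \cite{BA} with a different kernel.
A Gaussian variant appears in \cite{FKP}, and the transfer to the circle by $e^{iz}$ is as in
\cite{Ko}. Our map $F$ combines the iterated rearrangement of squares of Gehring and
V\"ais\"al\"a \cite{GV} with the radial stretchings of Ponomarev's example \cite{Po}. Related
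Cantor set constructions send a circle onto a two-dimensional curve in \cite{KK,Za}. The point
here is that the squares in the source can be packed so tightly along the line that every
$\beta>1/2$ is allowed, even though the image has positive area. We also mention the
characterizations of extendable parametrizations by internal distances in \cite{KOX,KLZZ},
which we do not use.

Section \ref{sec:prelim} fixes the notation and explains the passage from the plane to the
sphere. Theorem \ref{ext} is proved in Section \ref{sec:ext}, and Theorem \ref{main} in
Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We write $z=x+iy$ and $\|z\|=\max\{|x|,|y|\}$, and we let $Q(c,r)$ be the closed square
$\{z:\|z-c\|\le r\}$. The area of a set $E$ is $|E|$. For a locally Lipschitz map $f$, put
\[
|Df(z)|=\limsup_{\zeta\to z}\frac{|f(\zeta)-f(z)|}{|\zeta-z|}.
\]
This is the operator norm of the differential wherever the latter exists. With this convention,
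the inequality $|D(f\circ g)|\le(|Df|\circ g)\,|Dg|$ holds at every point. As usual,
$W^{1,p}(\mbs^2,\mbs^2)$ is defined by viewing the target as the unit sphere in $\mbr^3$.

\begin{definition}
A continuous injection $f:\mbc\to\mbc$ is admissible if $f(z)-z$ is bounded and
$2\pi$-periodic.
\end{definition}

An admissible map is open by invariance of domain, and its image is closed because the map is
proper. It is therefore a homeomorphism onto $\mbc$. The formula
\[
\hat f(e^{iz})=e^{if(z)},\qquad \hat f(0)=0,\qquad \hat f(\infty)=\infty
\]
then defines a self-homeomorphism $\hat f$ of $\mbs^2$. If $f$ and $g$ are admissible, so is
$f\circ g$, and it induces $\hat f\circ\hat g$.

\begin{lemma}\label{sphere}
Let $1\le p<\infty$, and let $f$ be admissible and locally Lipschitz off $\mbr$. If $|Df|$ is
bounded on $\{|y|\ge1\}$ and $p$-integrable over $(0,2\pi)\times(-1,1)$, then
$\hat f\in W^{1,p}(\mbs^2,\mbs^2)$.
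\end{lemma}

\begin{proof}
The map $\hat f$ is locally Lipschitz off the null set $N=\mbs\cup\{0,\infty\}$. In the
coordinate $z$, the spherical metric is $|dz|/\cosh y$. Hence the spherical derivative of
$\hat f$ at $e^{iz}$ has norm
\[
\frac{\cosh y}{\cosh \operatorname{Im}f(z)}\,|Df(z)|
\le e^{|\operatorname{Im}f(z)-y|}\,|Df(z)|\le C|Df(z)|,
\]
and so it is $p$-integrable over $\mbs^2$. In either of the two standard charts, a line meets
$N$ in at most three points. A continuous function on an interval that is locally Lipschitz off
a finite set and has an integrable derivative is absolutely continuous. By Fubini's theorem,
$\hat f$ is thus locally absolutely continuous on almost every line parallel to a coordinate
axis. The claim follows from the ACL characterization of $W^{1,p}$.
\end{proof}

\section{Proof of Theorem \ref{ext}}\label{sec:ext}

\begin{proof}[Proof of Theorem \ref{ext}]
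The kernel $w(t)=2(1+t)^{-3}$ satisfies
\begin{equation}\label{eq:w}
\int_0^\infty w(t)\,dt=\int_0^\infty t\,w(t)\,dt=1,
\qquad \int_0^\infty\frac{3}{1+t}\,w(t)\,dt=2 .
\end{equation}
For all real $x$ and $y$, define
\[
a(x,y)=\int_0^\infty\psi(x+ty)\,w(t)\,dt,\qquad
b(x,y)=\int_0^\infty\psi(x-ty)\,w(t)\,dt,
\]
and set
\[
H=u+iv=\frac{a+b}{2}+i\,\frac{a-b}{2}.
\]
Then $H=\psi$ on $\mbr$ and $H(\bar z)=\overline{H(z)}$. Since $\psi$ is strictly increasing,
$v$ has the same sign as $y$.

To see that $H$ is injective, take distinct points $(x,y)$ and $(x',y')$ with $x\le x'$. If
$y\le y'$, then $x+ty<x'+ty'$ for all $t>0$, and so $a(x,y)<a(x',y')$. If $y>y'$, then likewise
$b(x,y)<b(x',y')$.

The function $\theta(s)=\psi(s)-s$ is continuous and $2\pi$-periodic, and its oscillation is at
most $2\pi$. By \eqref{eq:w},
\begin{align*}
u-x&=\frac12\int_0^\infty\bigl(\theta(x+ty)+\theta(x-ty)\bigr)\,w(t)\,dt,\\
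v-y&=\frac12\int_0^\infty\bigl(\theta(x+ty)-\theta(x-ty)\bigr)\,w(t)\,dt .
\end{align*}
Thus $H(z)-z$ is continuous, bounded and $2\pi$-periodic, so $H$ is admissible and hence a
homeomorphism. The second formula also shows that $|v-y|\le\pi$ and that
$\int_0^{2\pi}(v-y)\,dx=0$. This gives the identity in \eqref{eq:H}.

It remains to estimate $|DH|$, and by symmetry we may take $y>0$. The substitution $s=x+ty$
gives
\[
a(x,y)=\int_x^\infty\frac{2y^2}{(y+s-x)^3}\,\psi(s)\,ds .
\]
As $\psi$ is continuous and grows linearly, $a$ is of class $C^1$ by Leibniz's rule. We
differentiate, return to the variable $t$ and use \eqref{eq:w} to obtain
\begin{align*}
y\,\partial_xa&=\int_0^\infty\bigl(\psi(x+ty)-\psi(x)\bigr)\,\frac{3}{1+t}\,w(t)\,dt,\\
y\,\partial_ya&=\int_0^\infty\bigl(\psi(x+ty)-\psi(x)\bigr)\Bigl(2-\frac{3}{1+t}\Bigr)w(t)\,dt .
\end{align*}
The increment of $\psi$ is nonnegative, and the middle factors are at most $3$ and $2$ in
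absolute value. (The kernel was chosen so that these factors are bounded.) Hence
$y|\nabla a|\le4(a-\psi(x))$. The same estimate for the homeomorphism $s\mapsto-\psi(-s)$, at the
point $(-x,y)$, reads $y|\nabla b|\le4(\psi(x)-b)$. Adding the two, we arrive at
\[
|DH|\le|\nabla a|+|\nabla b|\le\frac{4(a-b)}{y}=8m. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Our building block takes four squares standing in a row, doubles their size, and places them
in the four quarters of $Q=Q(0,1)$. The old and new centers are
\begin{align*}
(c_1,c_2,c_3,c_4)&=\tfrac14\,(-3,\,-1,\,1,\,3),\\
(d_1,d_2,d_3,d_4)&=\tfrac12\,(-1+i,\,-1-i,\,1-i,\,1+i).
\end{align*}

\begin{lemma}\label{block}
For each $t\in[1/2,1)$ there is a homeomorphism $g_t$ of $\mbc$, equal to the identity outside
$Q$, such that
\[
g_t(z)=d_j+2(z-c_j)\qquad\text{for } z\in Q(c_j,t/4),\quad j=1,\dots,4 .
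\]
Its Lipschitz constant is at most $C/(1-t)$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We shrink the squares, move them, and expand them again. The middle step does not depend on $t$.
The segments $[c_j,d_j]$ are pairwise disjoint and lie in the interior of $Q$. Fix
$0<\delta<1/4$ so that the same is true of the compact sets $K_j=[c_j,d_j]+Q(0,\delta)$. Take a
smooth vector field that is supported in $Q$ and equals $d_j-c_j$ on $K_j$ for each $j$. The
time-one map $M$ of its flow is a Lipschitz homeomorphism. It is the identity outside $Q$ and
translates $Q(c_j,\delta)$ onto $Q(d_j,\delta)$.

Given $0<r,s<R$, let $\rho$ be affine on $[0,r]$ and on $[r,R]$, with $\rho(0)=0$, $\rho(r)=s$
and $\rho(R)=R$. We call
\[
c+z\mapsto c+\rho(\|z\|)\frac{z}{\|z\|}
\]
the stretching of $Q(c,R)$ from $r$ to $s$. This homeomorphism fixes the boundary of $Q(c,R)$
pointwise and dilates $Q(c,r)$ onto $Q(c,s)$. In the norm $\|\cdot\|$, its Lipschitz constant is
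at most three times the larger slope of $\rho$.

Let $A_t$ stretch each $Q(c_j,1/4)$ from $t/4$ to $\delta$, and let $B_t$ stretch each
$Q(d_j,1/2)$ from $\delta$ to $t/2$. In both cases the four squares lie in $Q$ and have disjoint
interiors, and we extend by the identity. The slopes are at most $1/(1-t)$ for $A_t$ and at most
$1/(2\delta)$ for $B_t$. Hence $g_t=B_t\circ M\circ A_t$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We iterate Lemma \ref{block} with the parameters $t_n=1-(n+1)^{-2}$, $n\ge1$. Put $r_0=1$ and
\begin{equation}\label{eq:r}
r_n=4^{-n}\,t_1\cdots t_n=4^{-n}\,\frac{n+2}{2(n+1)} .
\end{equation}

\step{Construction of the curve $\Gamma$.}

Let $\mcq_0=\{Q\}$. For a square $P=Q(c,r_{n-1})$ in $\mcq_{n-1}$, write $T_P(z)=c+r_{n-1}z$.
Let $\mcq_n$ consist of the squares $T_P(Q(c_j,t_n/4))\subset P$, where $P\in\mcq_{n-1}$ and
$1\le j\le4$. These are $4^n$ pairwise disjoint squares of side length $2r_n$, centered on
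$\mbr$. Denote their union by $E_n$.

Let $G_n$ equal $T_P\circ g_{t_n}\circ T_P^{-1}$ on each $P\in\mcq_{n-1}$ and the identity
elsewhere. Then $G_n$ is a $Cn^2$-Lipschitz homeomorphism of $\mbc$. It maps each square of
$\mcq_{n-1}$ onto itself and has the form $2z+\mathrm{const}$ on each square of $\mcq_n$. The
homeomorphisms
\[
F_0=\mathrm{id},\qquad F_n=F_{n-1}\circ G_n
\]
have the following properties for $n\ge1$:
\begin{enumerate}
\item[(a)] $F_n(z)=2^nz+\mathrm{const}$ on each $P\in\mcq_n$;
\item[(b)] $F_n$ is $Cn^22^n$-Lipschitz;
\item[(c)] if $k\ge n$, then $F_k=F_n$ outside $E_n$, and $F_k(P)=F_n(P)$ for each $P\in\mcq_n$.
\end{enumerate}
Indeed, (a) and (b) follow by induction, because $F_n=2^{n-1}G_n+\mathrm{const}$ on each square of
$\mcq_{n-1}$ and $F_n=F_{n-1}$ elsewhere. Property (c) holds because every $G_k$ with $k>n$ maps
each $P\in\mcq_n$ onto itself and is the identity outside $E_n$.

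By (a), the squares $F_n(P)$, $P\in\mcq_n$, have diameter at most $3\cdot2^{-n}$. Hence, by (c),
the maps $F_k$ converge uniformly to a continuous map $F$, and
\begin{equation}\label{eq:limit}
F=F_n\ \text{ outside }E_n,\qquad F(P)=F_n(P)\ \text{ for }P\in\mcq_n .
\end{equation}
Given two distinct points, choose $n$ so that no square of $\mcq_n$ contains both. By
\eqref{eq:limit}, the map $F_n^{-1}\circ F$ preserves each of these disjoint squares and fixes
every point outside them, so it separates the two points. Thus $F$ is injective.

Since $F$ is the identity outside $Q$ and $F(Q)=Q$, we may keep it on the strip $|x|\le\pi$ and
redefine it elsewhere by $F(z+2\pi)=F(z)+2\pi$. Then $F$ is admissible, and
\[
\Gamma=\hat F(\mbs)
\]
is a Jordan curve.

\step{The area of $\Gamma$.}

The sets $E_n$ decrease to a compact set $E\subset\mbr$. As $F$ is injective, the sets $F(E_n)$
decrease to $F(E)$. By \eqref{eq:limit}, (a) and \eqref{eq:r},
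\[
|F(E)|=\lim_{n\to\infty}4^n\,(2^{n+1}r_n)^2
=\lim_{n\to\infty}\Bigl(\frac{n+2}{n+1}\Bigr)^2=1 .
\]
The map $z\mapsto e^{iz}$ is a diffeomorphism on a neighborhood of $Q$ and takes $F(E)$ into
$\Gamma$. Therefore $\Gamma$ has positive area.

\step{The growth of $|DF|$.}

Let $\beta>1/2$. A point $z\in Q\setminus\mbr$ lies in $E_{n-1}\setminus E_n$ for some $n\ge1$.
Then $|y|\le r_{n-1}\le4^{1-n}$, and $F=F_n$ near $z$. By (b),
\[
|DF(z)|\le Cn^22^n\le C_\beta\,4^{(n-1)\beta}\le C_\beta\,|y|^{-\beta}.
\]
Outside $Q+2\pi\mathbb{Z}$, the map $F$ is the identity. So $F$ is locally Lipschitz off $\mbr$, and
\begin{equation}\label{eq:F}
|DF(z)|\le C_\beta\bigl(1+|y|^{-\beta}\bigr)\qquad\text{whenever }y\ne0 .
\end{equation}

\step{Extension of a parametrization.}

Let $\varphi:\mbs\to\Gamma$ be a homeomorphism. Complex conjugation is an isometry of $\mbs^2$
that preserves $\mbs$. Precomposing with it if necessary, we may assume that
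$\hat F^{-1}\circ\varphi:\mbs\to\mbs$ preserves orientation. Then
$\hat F^{-1}(\varphi(e^{ix}))=e^{i\psi(x)}$ for some $\psi$ as in Theorem \ref{ext}. Let
$H=u+iv$ and $m=v/y$ be given by that theorem, and set
\[
h=F\circ H .
\]
The map $h$ is admissible, and $\hat h=\hat F\circ\hat H$ is a self-homeomorphism of $\mbs^2$
that extends $\varphi$. It does not depend on $p$.

Now fix $1\le p<2$ and choose $\beta$ with $1/2<\beta<1/p$. From here on, $C$ depends only on
$p$ and $\beta$. Since $v\ne0$ off $\mbr$, the map $h$ is locally Lipschitz there. By \eqref{eq:F}
and \eqref{eq:H},
\[
|Dh|\le C\bigl(1+|v|^{-\beta}\bigr)\,m=C\bigl(m+|y|^{-\beta}m^{1-\beta}\bigr).
\]
Recall that $|v-y|\le\pi$. If $|y|\ge1$, then $m\le1+\pi$, and so $|Dh|\le C$. If $0<|y|<1$, then
$|v|\le1+\pi$, and so the first term $m=|v|^{\beta}\,|y|^{-\beta}m^{1-\beta}$ is at most a constant
times the second. As $0<p(1-\beta)<1$, we get in this case
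\[
|Dh|^p\le C|y|^{-p\beta}m^{p(1-\beta)}\le C|y|^{-p\beta}(1+m).
\]
Finally, the identity in \eqref{eq:H} and the inequality $p\beta<1$ yield
\[
\int_{-1}^{1}\int_0^{2\pi}|Dh|^p\,dx\,dy\le4\pi C\int_{-1}^{1}|y|^{-p\beta}\,dy<\infty .
\]
Lemma \ref{sphere} now shows that $\hat h\in W^{1,p}(\mbs^2,\mbs^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BA}
A. Beurling and L. Ahlfors, \emph{The boundary correspondence under quasiconformal mappings},
Acta Math. \textbf{96} (1956), 125--142.

\bibitem{FKP}
R. A. Fefferman, C. E. Kenig and J. Pipher, \emph{The theory of weights and the Dirichlet problem
for elliptic equations}, Ann. of Math. (2) \textbf{134} (1991), 65--124.

\bibitem{GV}
F. W. Gehring and J. V\"ais\"al\"a, \emph{Hausdorff dimension and quasiconformal mappings},
J. London Math. Soc. (2) \textbf{6} (1973), 504--512.

\bibitem{KK}
A. Kauranen and P. Koskela, \emph{Boundary blow up under Sobolev mappings}, arXiv:1304.4295.

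\bibitem{KKO}
P. Koskela, A. Koski and J. Onninen, \emph{Sobolev homeomorphic extensions onto John domains},
J. Funct. Anal. \textbf{279} (2020), 108719; arXiv:2004.09669.

\bibitem{KLZZ}
P. Koskela, C. Li, X. Zhou and Y. Zhu, \emph{Homeomorphic Sobolev extensions to Jordan domains and
the inner distance}, arXiv:2611.24317.

\bibitem{KX}
P. Koskela and H. Xu, \emph{Sobolev homeomorphisms and Jordan curves with positive area},
arXiv:2611.07322.

\bibitem{KO}
A. Koski and J. Onninen, \emph{The Sobolev Jordan--Sch\"onflies problem},
Adv. Math. \textbf{413} (2023), 108795; arXiv:2008.09947.

\bibitem{KOX}
A. Koski, J. Onninen and H. Xu, \emph{Characterizing Sobolev homeomorphic extensions via internal
distances}, arXiv:2503.21132.

\bibitem{Ko}
L. V. Kovalev, \emph{Symmetrization and extension of planar bi-Lipschitz maps}, arXiv:1706.00102.

\bibitem{Po}
S. P. Ponomarev, \emph{An example of an $ACTL^p$ homeomorphism that is not absolutely continuous in
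the sense of Banach}, Dokl. Akad. Nauk SSSR \textbf{201} (1971), 1053--1054.

\bibitem{Ve}
G. C. Verchota, \emph{Harmonic homeomorphisms of the closed disc to itself need be in $W^{1,p}$,
$p<2$, but not $W^{1,2}$}, Proc. Amer. Math. Soc. \textbf{135} (2007), 891--894.

\bibitem{Za}
S. Zakeri, \emph{David maps and Hausdorff dimension},
Ann. Acad. Sci. Fenn. Math. \textbf{29} (2004), 121--138.

\end{thebibliography}

\end{document}
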